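\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{esint}
\usepackage{hyperref}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
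\numberwithin{equation}{section}

\begin{document}

\title[Dissipation bound for shear-thinning fluids]{Wall stress estimate for shear-thinning fluids and the Kolmogorov dissipation bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mean energy dissipation of a shear-thinning fluid, driven by walls that move tangentially with speed $U$, is at most $cU^3|\pa\Om|$ at all large Reynolds numbers. This extends the Doering--Constantin bound to every Leray--Hopf solution of the power-law, Carreau and Herschel--Bulkley models with growth exponent $p>\frac{2d+2}{d+2}$. We also bound the friction factor in pipes and channels and obtain a layer separation estimate and a Kato-type criterion for the inviscid limit. The proofs use a background flow which is truncated on a Whitney covering according to the local size of the solution.
\end{abstract}

\keywords{Non-Newtonian fluids, energy dissipation, background flow, Whitney covering, inviscid limit}
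\subjclass[2020]{76A05, 35Q35, 76F10, 35B45}
\maketitle

\section{Introduction}
We study incompressible flows $u=u(x,t)$ governed by
\[
\pa_tu+\dv(u\otimes u)-\dv S+\na\pi=f,\qquad \dv u=0,
\]
in a smooth $d$-dimensional domain $\Om$ whose walls move tangentially with speed at most $U$. The model case is the power law $S=\nu|Du|^{p-2}Du$, where $Du$ is the symmetric gradient. The fluid is shear-thinning if $p<2$. For $f=0$, Kolmogorov's phenomenology suggests that
\begin{equation}\label{kolmogorov}
\limsup_{t\to\infty}\frac1t\int_0^t\int_\Om S:Du\,dx\,d\tau\le cU^3|\pa\Om|
\end{equation}
for all small $\nu$, with $c$ independent of $\nu$. For $p=2$ this is a theorem of Doering and Constantin \cite{DC}. They write $u=g+v$, where the background flow $g$ is fixed and has its strain in a thin layer at the wall, and absorb the integral of $v\otimes v:\na g$ in the dissipation.

This absorption is impossible for $p<2$. The integral is quadratic in $v$ and takes both signs, whereas the dissipation is of degree $p$, so that no choice of the layer works for large $v$. The obstacle is formed by rare and intense eddies near the wall, which transport much momentum and dissipate little energy. Theorem~\ref{thm_wall} shows that the work of the wall stress can nevertheless be bounded by a small fraction of the dissipation and a multiple of $U^3|\pa\Om|$ per unit time. It holds for $p>\frac{2d+2}{d+2}$, that is, for $p>\frac85$ in three dimensions, and for general flow curves. As a consequence we obtain \eqref{kolmogorov} in Theorem~\ref{thm_diss}, with a constant that does not depend on the domain. The friction factor of pressure-driven flows is bounded in Theorem~\ref{thm_pipe} and the inviscid limit is considered in Theorem~\ref{thm_inviscid}. Our argument does not cover $p\le\frac{2d+2}{d+2}$, see Remark~\ref{rem_range}.

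The idea is to let the background flow depend on the solution. We cut it into solenoidal pieces by a partition of unity on a Whitney covering of $\Om$, and we switch a piece off whenever the flow around it is much faster than the wall. The gradients created by this truncation are paid for by the local dissipation. The main difficulty is the time derivative of the switches, since neither the pressure nor a local energy inequality is available. We therefore measure the speed in a local negative Sobolev norm which only sees solenoidal test fields. Lemma~\ref{lem_local} shows that this norm and the $W^{1,q}$-norm control the convective term, the latter entering with a power $q<p$. A slowly varying envelope of the local norms then satisfies a closed differential inequality, see Lemma~\ref{lem_time}.

Background flows go back to Hopf \cite{Hopf}, and bounds for turbulent dissipation to Howard and Busse, see \cite{Busse,Howard}. Newtonian results for channels, pipes and general domains can be found in \cite{CD,Kumar,Seis,Wang}, and \cite{FAW} is a survey. The shear-thickening Smagorinsky model was treated in \cite{Layton,Pakzad}. The classical method amounts to a quadratic auxiliary functional, and the use of non-quadratic functionals was proposed in \cite{Cher,CGHP}. The functional \eqref{def_Z} below is of this kind. For shear-thinning fluids, weak solutions were constructed in \cite{DRW,Wolf}, and the loss of coercivity caused by boundary data is discussed for steady flows in \cite{JR}. We are not aware of an earlier proof of \eqref{kolmogorov} for any $p<2$. The Newtonian case of Theorem~\ref{thm_inviscid} is due to Kato \cite{Kato} and to Vasseur and Yang \cite{VY1,VY2}. The latter papers estimate the wall stress by a solution-dependent decomposition of the boundary and the regularity theory of the linear Stokes system. Modifying a test function on Whitney balls where a maximal function is large is the principle of the Lipschitz truncation \cite{AF,KL}, and as in \cite{BDS} we do this at the level of a potential. The envelope is modeled on the frequency envelopes in \cite{Tao}.

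\section{Notation and main results}

\subsection{Notation}
Let $d\ge2$, let $\TT^d$ be a flat rectangular torus and let $\Om\subset\TT^d$ be a domain with non-empty $C^\infty$ boundary. This includes bounded smooth domains of $\RR^d$ as well as periodic channels and pipes. Functions on $\TT^d$ are identified with periodic functions on $\RR^d$. The outer normal is denoted by $n$, the area of the boundary by $|\pa\Om|$, and
\[
\rho(x)=\dist(x,\pa\Om),\qquad x\in\overline\Om.
\]
If $B=B(x,r)$ is a ball, then $sB=B(x,sr)$. Integral averages are denoted by $\fint$, and $H^s=H^s(\RR^d)$, $s\in\RR$, are the $L^2$-based Sobolev spaces.

For a vector field $u$ and a matrix field $\Psi$ we write $(\na u)_{kl}=\pa_lu_k$, $(\dv\Psi)_k=\sum_l\pa_l\Psi_{kl}$ and
\[
Du=\tfrac12\bigl(\na u+(\na u)^T\bigr),\qquad Wu=\na u-(\na u)^T.
\]
If $\Psi$ is skew-symmetric, then $\dv\Psi$ is solenoidal. If in addition $\Psi$ has compact support, then
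\begin{equation}\label{skew}
\int Wu:\Psi\,dx=-2\int u\cdot\dv\Psi\,dx.
\end{equation}
A field $b\in C^\infty(\overline\Om\times[0,T],\RR^d)$ is called \emph{admissible} if $\dv b=0$ in $\Om$ and $b\cdot n=0$ on $\pa\Om$.

\subsection{Main results}
We consider the problem
\begin{equation}\label{eq}
\begin{cases}
\pa_tu+\dv(u\otimes u)-\dv S+\na\pi=f,\quad \dv u=0&\text{in }\Om\times(0,T),\\
u=w&\text{on }\pa\Om\times(0,T),
\end{cases}
\end{equation}
where $f\in\RR^d$ is constant and $w$ is admissible and independent of time. Every smooth tangential wall velocity has such an extension $w$, see \eqref{def_Psi}.

The rheology is described by a \emph{flow curve} $\sigma:[0,\infty)\to[0,\infty)$, which is continuous, non-decreasing and positive on $(0,\infty)$. We assume that
\begin{equation}\label{growth}
s\mapsto\frac{\sigma(s)}{s^{p-1}}\ \text{ is non-decreasing on }(\ga_0,\infty)\quad\text{for some }p>\frac{2d+2}{d+2}\text{ and }\ga_0\ge0,
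\end{equation}
and we write $\Phi(s)=s\sigma(s)$. The stress $S$ is a symmetric matrix field with
\begin{equation}\label{structure}
S:Du\ge\Phi(|Du|)\quad\text{and}\quad|S|\le L\sigma(|Du|)
\end{equation}
almost everywhere, where $L\ge1$. No other relation between $S$ and $Du$ is needed. The dissipation rate is
\[
\mD(t)=\int_\Om S:Du\,(x,t)\,dx.
\]

\begin{remark}\label{rem_examples}
The law $S=\sigma(|Du|)Du/|Du|$ satisfies \eqref{structure} with $L=1$. Condition \eqref{growth} holds with $\ga_0=0$ for the power law $\sigma(s)=\nu s^{p-1}$ and, if $p\le2$, for the Carreau law
\[
\sigma(s)=\nu_\infty s+\nu_0(1+k^2s^2)^{\frac{p-2}{2}}s
\]
with arbitrary $\nu_0>0$ and $\nu_\infty,k\ge0$. For the Herschel--Bulkley law $\sigma(s)=\tau_0+\nu s^{r-1}$ with $r>p$, it holds with the number $\ga_0$ for which $\sigma(\ga_0)=\frac{r-1}{r-p}\tau_0$.
\end{remark}

For an admissible field $b$ and $0\le t\le T$, let
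\[
\mP_t(b)=\left[\int_\Om u\cdot b\,dx\right]_0^t-\int_0^t\int_\Om\bigl(u\cdot\pa_tb+(u\otimes u-S):\na b+f\cdot b\bigr)\,dx\,d\tau.
\]
For a classical solution, integration by parts gives $\mP_t(b)=\int_0^t\int_{\pa\Om}Sn\cdot b$. Thus $\mP_t(b)$ is the work of the wall stress on $b$.

\begin{definition}\label{def_weak}
Let $u:[0,T]\to L^2(\Om,\RR^d)$ be weakly continuous with $\dv u=0$ and $u-w\in L^p(0,T;W^{1,p}_0(\Om,\RR^d))$. Let $S$ satisfy \eqref{structure} and assume that $S$ and $S:Du$ are integrable in $\Om\times(0,T)$. The pair $(u,S)$ is a weak solution to \eqref{eq} if $\mP_t(b)=0$ for every $t\in[0,T]$ and every admissible $b$ that vanishes on $\pa\Om$. It is a Leray--Hopf solution if in addition
\begin{equation}\label{energy}
\frac12\|u(t)\|_2^2+\int_0^t\mD\,d\tau\le\frac12\|u(0)\|_2^2+\int_0^t\int_\Om f\cdot u\,dx\,d\tau+\mP_t(w)
\end{equation}
for every $t\in[0,T]$. A solution is global if these conditions hold for every $T>0$.
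\end{definition}

Inequality \eqref{energy} is the usual energy inequality for $u-w$ with the terms rearranged. All results below are a priori estimates and do not depend on how a solution is constructed. The first one does not require \eqref{energy}.

\begin{theorem}\label{thm_wall}
Let $0<\kappa<1$ and $U>0$, and let $b$ be admissible. Assume that $|w|\le U$ and $|b|\le U$ on $\pa\Om$. There exist a constant $K=K(d,p,L,\kappa)\ge1$ and a length $\ell=\ell(d,p,L,\kappa,\Om,U,w,b)>0$ such that every weak solution to \eqref{eq} satisfies
\[
|\mP_t(b)|\le\kappa\int_0^t\mD\,d\tau+K|\pa\Om|\left(U\sigma(\ga)t+\frac{U^3}{\ga}\right)
\]
for every $t\in[0,T]$ and every $\ga$ with
\begin{equation}\label{cond_gamma}
\ga\ge\max\{\ga_0,U/\ell\}\quad\text{and}\quad\sigma(\ga)\ge KU^2.
\end{equation}
If $b$ is independent of time, then $\ell$ does not depend on $T$, and it depends on $U$, $w$ and $b$ only through $w/U$ and $b/U$.
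\end{theorem}

The choice $b=w$ leads to the dissipation bound for wall-driven flows.

\begin{theorem}\label{thm_diss}
Let $f=0$ and $U=\max_{\pa\Om}|w|>0$. There exist $c=c(d,p,L)$ and $\ell=\ell(d,p,L,\Om,w/U)>0$ such that every global Leray--Hopf solution to \eqref{eq} satisfies
\[
\limsup_{t\to\infty}\frac1t\int_0^t\mD\,d\tau\le c|\pa\Om|\,U\Bigl(U^2+\sigma\bigl(\max\{\ga_0,U/\ell\}\bigr)\Bigr).
\]
\end{theorem}

\begin{remark}
For the power law the right-hand side equals
\[
c|\pa\Om|U^3\left(1+\frac{1}{\mathrm{Re}}\right),\qquad \mathrm{Re}=\frac{U^{3-p}\ell^{p-1}}{\nu},
\]
and the second term has the size of the dissipation in laminar Couette flow. For the Carreau law, $c$ and $\ell$ do not depend on $\nu_0$, $\nu_\infty$ or $k$. A yield stress contributes a multiple of $|\pa\Om|U\tau_0$.
\end{remark}

Next we consider a straight pipe or channel with a constant pressure gradient $G>0$. By the balance of momentum, the mean wall stress is $G|\Om|/|\pa\Om|$. The friction factor is its ratio to the square of the mean velocity.

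\begin{theorem}\label{thm_pipe}
Assume that $\Om$ is invariant under translations in the direction $e_1$, and let $w=0$ and $f=Ge_1$. There exist $c=c(d,p,L)$ and $\ell=\ell(d,p,L,\Om)>0$ such that, for every global Leray--Hopf solution to \eqref{eq}, the mean velocity
\[
U=\liminf_{t\to\infty}\frac1t\int_0^t\fint_\Om u\cdot e_1\,dx\,d\tau
\]
is non-negative and satisfies
\[
\frac{G|\Om|}{|\pa\Om|}\le c\Bigl(U^2+\sigma\bigl(\max\{\ga_0,U/\ell\}\bigr)\Bigr).
\]
\end{theorem}

Finally, we let the viscosity tend to zero. Let $\bar u$ be an admissible field which solves the Euler equations $\pa_t\bar u+(\na\bar u)\bar u+\na\bar\pi=0$ in $\Om\times(0,T)$.

\begin{theorem}\label{thm_inviscid}
Let $w=0$, $f=0$ and $U=\max_{\pa\Om\times[0,T]}|\bar u|$. For $\nu>0$, let $(u_\nu,S_\nu)$ be a Leray--Hopf solution with flow curve $\nu\sigma$ and dissipation rate $\mD_\nu$, where $\sigma$ and $L$ are fixed. Assume that $u_\nu(0)\to\bar u(0)$ in $L^2(\Om,\RR^d)$ as $\nu\to0$. Then there exists $c=c(d,p,L)$ such that
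\[
\limsup_{\nu\to0}\left(\sup_{0\le t\le T}\|u_\nu(t)-\bar u(t)\|_2^2+\int_0^T\mD_\nu\,dt\right)\le cU^3|\pa\Om|T\exp\left(2\int_0^T\|D\bar u\|_\infty\,dt\right).
\]
Moreover, $\sup_{0\le t\le T}\|u_\nu(t)-\bar u(t)\|_2\to0$ if and only if $\int_0^T\mD_\nu\,dt\to0$.
\end{theorem}

\section{Whitney covering}\label{sec_whitney}
In this section we decompose the field $b$ of Theorem~\ref{thm_wall} into a part that vanishes on the wall and solenoidal pieces supported in Whitney balls. The decomposition does not depend on the solution.

\subsection{Choice of parameters}
Let
\begin{equation}\label{exponents}
q=\frac12\left(\frac{2d+2}{d+2}+\min\{p,2\}\right),\qquad\beta=1+\frac d2-\frac dq,\qquad m=\frac{q\beta}{2-q}.
\end{equation}
Then $\frac32<q<\min\{p,2\}$ and $0<\beta<1$. Since $q\beta=\frac{q(d+2)}{2}-d$, the inequality $q>\frac{2d+2}{d+2}$ is equivalent to $m>1+\frac d2$. Hence
\begin{equation}\label{embedding}
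\|\vp\|_\infty+\|\na\vp\|_\infty\le c\|\vp\|_{H^m}.
\end{equation}
Let $0<\ep\le1$ be a number which will be chosen in Section~\ref{sec_wall}. In Sections~\ref{sec_whitney}--\ref{sec_wall}, constants denoted by $c$, $c_0$ or $c_1$ depend only on $d$ and $p$. Constants denoted by $C$ or $C_1$ may also depend on $L$ and $\ep$.

Near the boundary $\rho$ is smooth, and as in \cite{Kato} we use the skew-symmetric potential
\begin{equation}\label{def_Psi}
\Psi=\rho\,(b\otimes\na\rho-\na\rho\otimes b).
\end{equation}
On $\pa\Om$ we have $\Psi=0$, $|\na\Psi|\le2U$ and $\dv\Psi=b|\na\rho|^2-(b\cdot\na\rho)\na\rho=b$. We fix $\ell_0>0$, smaller than half of the shortest period of $\TT^d$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{ga} The function $\rho$ is smooth in $\{\rho\le2\ell_0\}$, every boundary point is touched from outside by a ball of radius $\ell_0$, and $|\{\rho<s\}|\le2s|\pa\Om|$ for $0<s\le2\ell_0$.
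\item\label{gb} $\ell_0\|\na w\|_\infty\le U$.
\item\label{gc} Both $\Xi=\Psi$ and $\Xi=\ell_0U^{-1}\pa_t\Psi$ satisfy $|\Xi|\le3U\rho$ and $|\na^k\Xi|\le3U\ell_0^{1-k}$ in $\{\rho\le2\ell_0\}$ for all integers $1\le k\le m+2$.
\end{enumerate}
Every sufficiently small $\ell_0$ has these properties. If $b$ is independent of time, they only involve $\Om$, $m$, $w/U$ and $b/U$. We set $\ell=\ep\ell_0$, fix $\ga\ge\max\{\ga_0,U/\ell\}$ and define the thickness of the wall layer by
\begin{equation}\label{def_delta}
\de=\frac{U}{\ep\ga}\le\ell_0.
\end{equation}

\subsection{The covering}
Let $r(x)=\frac1{100}\min\{\rho(x),\ell_0\}$ and choose a maximal family of points $x_i\in\Om$, $i\in\NN=\{1,2,\dots\}$, such that the balls $B(x_i,r(x_i)/4)$ are pairwise disjoint. We write $r_i=r(x_i)$ and $B_i=B(x_i,r_i)$, and $i\sim j$ means that $8B_i\cap8B_j\ne\emptyset$. The balls in the wall layer are indexed by
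\[
\mI=\{i\in\NN:\rho(x_i)\le\de\},
\]
and $\rho(x_i)=100r_i$ for $i\in\mI$. The separation of two balls in position and in size is measured by
\[
\La_{ij}=\frac{R_{ij}^2}{r_ir_j},\qquad R_{ij}=r_i+r_j+\dist(x_i,x_j).
\]
Note that $\La_{ij}=\La_{ji}\ge\La_{ii}=4$.

\begin{proposition}\label{prop_whitney}
The balls $B_i$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{w1} They cover $\Om$, $8B_i\subset\Om$, and the balls $\frac14B_i$ are pairwise disjoint.
\item\label{w2} If $i\sim j$, then $\frac12r_j\le r_i\le2r_j$. For every $i$ there are at most $c$ indices $j\sim i$.
\item\label{w3} There exist $\om_i\in C_0^\infty(2B_i)$ with $0\le\om_i\le1$, $\sum_i\om_i=1$ in $\Om$ and $|\na^k\om_i|\le cr_i^{-k}$ for $k\le m+2$.
\item\label{w4} $\max\{r_i,r_j\}\le R_{ij}\le\La_{ij}\min\{r_i,r_j\}$, and $\La_{ik}\le c\La_{ij}$ whenever $k\sim j$.
\item\label{w5} $\sum_{j\in\NN}\La_{ij}^{-2d-1}\le c$ for every $i\in\NN$.
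\item\label{w6} $\sum_{i\in\mI}r_i^d\le c\de|\pa\Om|$ and $\sum_{i\in\mI}r_i^{d-1}(r_i/\de)^{1-\frac q2}\le c|\pa\Om|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Properties \ref{w1}--\ref{w3} are the classical ones. They follow from maximality and the fact that $r(\cdot)$ is $\frac1{100}$-Lipschitz. The first claim in \ref{w4} is clear from the definitions. If $k\sim j$, then $r_k\ge r_j/2$ and $R_{ik}\le26R_{ij}$, which gives the second claim.

If $\La_{ij}\le s$, then $r_j\ge r_i/s$ and $B_j\subset B(x_i,sr_i)$ by \ref{w4}. Comparing volumes, we see from \ref{w1} that there are at most $cs^{2d}$ such indices $j$. Summation over dyadic values of $s$ proves \ref{w5}.

Let $0<s\le\de$. The balls with $s/2<\rho(x_i)\le s$ have radii comparable to $s$ and lie in $\{\rho<2s\}$. By \ref{w1} and \ref{ga}, the sum of $r_i^{d-1}$ over these balls is at most $c|\pa\Om|$. Summation over $s=2^{-k}\de$, $k\ge0$, proves \ref{w6}.
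\end{proof}

\subsection{Decomposition of the test field}
For $j\in\NN$, let
\[
\mT_j=\{\vp\in C_0^\infty(2B_j,\RR^d):\dv\vp=0\},\qquad\|\vp\|_{\mT_j}=\|\vp(x_j+r_j\,\cdot)\|_{H^m}.
\]
Every $\vp\in\mT_j$ has integral zero, and $|\vp|+r_j|\na\vp|\le c\|\vp\|_{\mT_j}$ by \eqref{embedding}. We define
\[
b_i=\dv(\om_i\Psi)\quad\text{for }i\in\mI,\qquad\text{and}\qquad b_0=b-\sum_{i\in\mI}b_i.
\]

\begin{lemma}\label{lem_pieces}
For every $i\in\mI$ and every time, we have $b_i,\pa_tb_i\in\mT_i$ with
\[
\|b_i\|_{\mT_i}\le cU\quad\text{and}\quad\|\pa_tb_i\|_{\mT_i}\le cU^2\ell_0^{-1}.
\]
The field $b_0$ is admissible and vanishes on $\pa\Om$, and $|\na(b-b_0)|\le cU\de^{-1}\chi_{\{\rho<2\de\}}$.
\end{lemma}

\begin{proof}
By \ref{gc}, the derivatives of order $k$ of $\Psi$ and $\ell_0U^{-1}\pa_t\Psi$ are bounded by $cUr_i^{1-k}$ in $2B_i$ for $0\le k\le m+2$. The first claim thus follows from Proposition~\ref{prop_whitney}\,\ref{w3}. The function $\Theta=\sum_{i\in\mI}\om_i$ equals one in $\{0<\rho<\de/2\}$, vanishes in $\{\rho>3\de/2\}$ and satisfies $|\na^k\Theta|\le c\de^{-k}$ for $k\le2$. Hence $b-b_0=\dv(\Theta\Psi)$ is solenoidal, is smooth up to the boundary and equals $b$ there. The gradient bound follows from \ref{gc} and $\de\le\ell_0$.
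\end{proof}

\section{Local amplitudes}
In this section $(u,S)$ is a weak solution to \eqref{eq}. The \emph{amplitude} of $u$ in $B_j$ at time $t\in[0,T]$ and its \emph{envelope} are
\begin{equation}\label{def_A}
a_j=\sup\left\{r_j^{-d}\int_\Om u\cdot\vp\,dx:\vp\in\mT_j,\ \|\vp\|_{\mT_j}\le1\right\},\qquad A_i=\sum_{j\in\NN}\La_{ij}^{-N}a_j,
\end{equation}
where $N=12d+12$. We also need the quantities
\[
E_j=\left(\fint_{6B_j}\bigl(|u|^q+r_j^q|\na u|^q\bigr)\,dx\right)^{\frac1q},\qquad\Sigma_i=\sum_{j\in\NN}\La_{ij}^{1-N}\fint_{2B_j}|S|\,dx.
\]
The time variable is omitted from the notation. Estimates that involve $\na u$ or $S$ are meant for almost every time.

\subsection{The convective term}
The amplitudes vanish for potential flows, so they do not control $u$ in any norm. However, the convective term of a potential flow is a gradient, and this is enough for the following estimate. Let $B=B(0,1)\subset\RR^d$ and fix $\eta\in C_0^\infty(5B)$ with $\eta=1$ in $4B$.

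\begin{lemma}\label{lem_local}
Let $v\in W^{1,q}(6B,\RR^d)$ and $\vp\in C_0^\infty(2B,\RR^d)$ be solenoidal. Then
\[
\left|\int_{2B}v\otimes v:\na\vp\,dx\right|\le c\,\|\eta Wv\|_{H^{-m-1}}^{2-q}\|v\|_{W^{1,q}(6B)}^q\|\vp\|_{H^m}.
\]
\end{lemma}

\begin{proof}
We may assume that $\|\vp\|_{H^m}=1$. Let $F=\eta Wv$, $a=\|F\|_{H^{-m-1}}$ and $E=\|v\|_{W^{1,q}(6B)}$. The Sobolev embedding $L^q(\RR^d)\subset H^{\beta-1}$ gives $a\le\|F\|_{H^{\beta-1}}\le cE$. By H\"older's inequality on the Fourier side,
\[
\|F\|_{H^{s-m-1}}\le ca^{1-\vartheta}E^\vartheta\quad\text{for }\vartheta=\frac{s}{m+\beta}\in[0,1].
\]
Since $a\le cE$, this remains true for every larger $\vartheta\le1$. By \eqref{exponents} and $m>2$ we have $\frac{m}{m+\beta}=\frac q2$ and $\frac1{m+\beta}<\frac12<q-1$. Taking $s=m$ and $s=1$, we obtain
\begin{equation}\label{interp}
\|F\|_{H^{-1}}^2+E\|F\|_{H^{-m}}\le ca^{2-q}E^q.
\end{equation}

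Let $\zeta\in C_0^\infty(\RR^d)$ be even and equal to one near the origin, and define $z$ by its Fourier transform
\[
\widehat z(\xi)=-\frac{1-\zeta(\xi)}{|\xi|^2}\,\widehat{\dv F}(\xi).
\]
Then $\|z\|_{H^{s+1}}\le c\|F\|_{H^s}$ for every $s$, and $\dv z=0$ because $F$ is skew-symmetric. Let $h=v-z$. In $4B$ we have $\Delta v=\dv Wv=\dv F$. Therefore $\Delta h$ coincides in $4B$ with the inverse Fourier transform of $\zeta\,\widehat{\dv F}$, each derivative of which is bounded by a multiple of $\|F\|_1\le cE$. Moreover, $\|h\|_{L^2(4B)}\le cE$ by the Sobolev inequality and \eqref{interp}. Interior estimates for the Poisson equation imply
\begin{equation}\label{smooth_h}
\|h\|_{C^k(3B)}\le cE\quad\text{for }k\le m+1.
\end{equation}

We substitute $v=z+h$ in the integral. By \eqref{embedding},
\[
\left|\int_{2B}z\otimes z:\na\vp\,dx\right|\le c\|z\|_2^2\le c\|F\|_{H^{-1}}^2.
\]
By \eqref{smooth_h}, the products of the components of $h$ and $\na\vp$ are bounded by $cE$ in $H^{m-1}$. Thus
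\[
\left|\int_{2B}(z\otimes h+h\otimes z):\na\vp\,dx\right|\le cE\|z\|_{H^{1-m}}\le cE\|F\|_{H^{-m}}.
\]
For the last term we use that $\dv(h\otimes h)=(Wh)h+\frac12\na|h|^2$ and $Wh=F-Wz$ in $3B$. Since $\vp$ is solenoidal, we get
\[
\left|\int_{2B}h\otimes h:\na\vp\,dx\right|=\left|\int_{2B}Wh:(\vp\otimes h)\,dx\right|\le\|F-Wz\|_{H^{-m}}\|\vp\otimes h\|_{H^m}\le cE\|F\|_{H^{-m}}.
\]
The claim follows from \eqref{interp}.
\end{proof}

In a Whitney ball, the negative norm in Lemma~\ref{lem_local} involves the amplitudes of all neighboring balls. This is the reason for introducing the envelope.

\begin{lemma}\label{lem_conv}
For every $i,j\in\NN$ and $\vp\in\mT_j$, we have
\[
\left|\int_\Om u\otimes u:\na\vp\,dx\right|\le cr_j^{d-1}\bigl(\La_{ij}^NA_i\bigr)^{2-q}E_j^q\,\|\vp\|_{\mT_j}.
\]
\end{lemma}

\begin{proof}
Let $v=u(x_j+r_j\,\cdot)$. By Lemma~\ref{lem_local} and scaling, it suffices to show that $\|\eta Wv\|_{H^{-m-1}}\le c\La_{ij}^NA_i$. Let $\Xi$ be a smooth skew-symmetric matrix field with $\|\Xi\|_{H^{m+1}}\le1$, and set $\Xi_j(x)=r_j(\eta\Xi)((x-x_j)/r_j)$. By \eqref{skew},
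\[
\int_{\RR^d}\eta Wv:\Xi\,dx=-2r_j^{-d}\int_\Om u\cdot\dv\Xi_j\,dx=-2r_j^{-d}\sum_{k\sim j}\int_\Om u\cdot\dv(\om_k\Xi_j)\,dx.
\]
By Proposition~\ref{prop_whitney}\,\ref{w2} and \ref{w3}, the field $\dv(\om_k\Xi_j)$ belongs to $\mT_k$ and has norm at most $c$. Hence the absolute value of the right-hand side is at most
\[
c\sum_{k\sim j}a_k\le c\sum_{k\sim j}\La_{ik}^NA_i\le c\La_{ij}^NA_i,
\]
where we used Proposition~\ref{prop_whitney}\,\ref{w4}. Since $\eta Wv$ is skew-symmetric, the claim follows by duality.
\end{proof}

\subsection{Maximal function estimates}
Let $M$ be the non-centered Hardy--Littlewood maximal operator on $\RR^d$, applied to periodic functions. For $i\in\mI$, we set
\[
\mM=\bigl(M(|Du|^q\chi_\Om)\bigr)^{\frac1q},\qquad\la_i=\max\Bigl\{\ga,\inf_{B_i}\mM\Bigr\},\qquad X_i=\frac{r_i\la_i}{U}.
\]
We use the Korn--Poincar\'e inequality in the following form, see for example \cite{DRS}. If $B\subset\RR^d$ is a ball of radius $R$ and $v\in W^{1,q}(B,\RR^d)$, then there exists an affine map $P$ with
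\begin{equation}\label{korn}
\fint_B\bigl(|\na(v-P)|^q+R^{-q}|v-P|^q\bigr)\,dx\le c\fint_B|Dv|^q\,dx.
\end{equation}
The next lemma is where the no-slip condition enters.

\begin{lemma}\label{lem_korn}
There exists $c_0\ge1$ such that, for every $i\in\mI$ and $j\in\NN$,
\[
A_i\le c_0UX_i\quad\text{and}\quad E_j\le c_0\La_{ij}^{2d+2}U(1+X_i).
\]
\end{lemma}

\begin{proof}
Extend $v=u-w$ by zero outside $\Om$ and regard it as a periodic function in $W^{1,q}_{\mathrm{loc}}(\RR^d,\RR^d)$. Choose representatives of $x_i$ and $x_j$ in $\RR^d$ which realize their distance, and let $B=B(x_i,R)$ with $R=200R_{ij}$. This ball contains $B_i$ and $6B_j$. By \ref{ga}, it also contains a ball $B'$ of radius $r_i$ in which $v=0$. By \ref{gb} we have $|\na w|\le U/\ell_0\le\ga\le\la_i$, and therefore
\[
\left(\fint_B|Dv|^q\,dx\right)^{\frac1q}\le\inf_{B_i}\mM+\la_i\le2\la_i.
\]
Let $P$ be as in \eqref{korn}. Since $v=0$ in $B'$, we have $\fint_{B'}|P|\,dx\le c(R/r_i)^dR\la_i$. As $P$ is affine, it follows that
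\[
|\na P|+R^{-1}\sup_B|P|\le\frac{c}{r_i}\fint_{B'}|P|\,dx\le c\left(\frac R{r_i}\right)^{d+1}\la_i.
\]
We add this to \eqref{korn} and restrict the integral to $6B_j$. By Proposition~\ref{prop_whitney}\,\ref{w4}, we obtain
\[
\left(\fint_{6B_j}\bigl(|v|^q+r_j^q|\na v|^q\bigr)\,dx\right)^{\frac1q}\le c\left(\frac R{r_j}\right)^d\left(\frac R{r_i}\right)^{d+1}R\la_i\le c\La_{ij}^{2d+2}r_i\la_i.
\]
In $6B_j$ we have $r_j|\na w|\le\La_{ij}r_i\la_i$ and $|w|\le U+\rho\la_i\le U+c\La_{ij}r_i\la_i$. This proves the estimate for $E_j$. The fields in $\mT_j$ have integral zero, so that the Poincar\'e inequality gives
\[
a_j\le cr_j\fint_{2B_j}|\na u|\,dx\le c\La_{ij}^{2d+2}r_i\la_i.
\]
The estimate for $A_i$ now follows from Proposition~\ref{prop_whitney}\,\ref{w5}.
\end{proof}

\begin{lemma}\label{lem_sums}
We have
\begin{equation}\label{sum_visc}
\sum_{i\in\mI,\ \la_i\ge4\ga}r_i^d\,\Phi\left(\frac{\la_i}4\right)\le c\mD
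\end{equation}
and
\begin{equation}\label{sum_conv}
U^3\sum_{i\in\mI}r_i^{d-1}\bigl(X_i^q+X_i^{2-q}\bigr)\le CU^3|\pa\Om|+\frac{CU^2}{\sigma(\ga)}\mD.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=|Du|\chi_\Om$. If $\mM>2s$, then $M(g^q\chi_{\{g>s\}})>s^q$. Thus the weak type estimate gives
\[
|\{x\in\TT^d:\mM>2s\}|\le cs^{-q}\int_{\{g>s\}}g^q\,dx.
\]
The constant does not depend on the periods. To see this, restrict the radii in the definition of $M$, apply the Euclidean estimate on a large union of period cells, and let first the number of cells and then the bound on the radii tend to infinity. Let $s_k=2^k\ga$. By \eqref{growth}, the function $\Phi(s)/s^p$ is non-decreasing on $[\ga,\infty)$. Since the balls $\frac14B_i$ are disjoint and $q<p$, the left-hand side of \eqref{sum_visc} is at most
\begin{align*}
c\int_{\{\mM>2\ga\}}\Phi\left(\frac\mM4\right)dx
&\le c\sum_{k=0}^\infty\Phi(s_k)|\{\mM>2s_k\}|
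\le c\int_\Om\sum_{k:\,s_k<g}\Phi(s_k)\left(\frac g{s_k}\right)^qdx\\
&\le c\int_\Om\Phi(g)\sum_{k:\,s_k<g}\left(\frac{s_k}g\right)^{p-q}dx\le c\int_\Om\Phi(|Du|)\,dx\le c\mD.
\end{align*}

To prove \eqref{sum_conv}, let $y_i=r_i/\de\le1$. Distinguishing the cases $X_i\ge y_i^{1/2}$ and $X_i<y_i^{1/2}$, we see that
\[
X_i^q+X_i^{2-q}\le2X_i^qy_i^{1-q}+y_i^{1-\frac q2}.
\]
The contribution of the last term is bounded by Proposition~\ref{prop_whitney}\,\ref{w6}. By \eqref{def_delta} we have $X_i=y_i\la_i/(\ep\ga)$. If $\la_i\ge4\ga$, then $(\la_i/(4\ga))^q\le\Phi(\la_i/4)/\Phi(\ga)$. Hence Proposition~\ref{prop_whitney}\,\ref{w6} and \eqref{sum_visc} give
\[
\sum_{i\in\mI}r_i^{d-1}X_i^qy_i^{1-q}=\frac1{\ep^q\de}\sum_{i\in\mI}r_i^d\left(\frac{\la_i}\ga\right)^q\le C|\pa\Om|+\frac{C\mD}{\de\Phi(\ga)}.
\]
Since $\de\Phi(\ga)=U\sigma(\ga)/\ep$, this proves \eqref{sum_conv}.
\end{proof}

\subsection{Evolution of the amplitudes}
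The amplitudes are defined by compactly supported solenoidal fields. Their time derivatives can therefore be estimated without the pressure.

\begin{lemma}\label{lem_time}
For every $i\in\mI$, the function $A_i$ is absolutely continuous on $[0,T]$ and
\[
r_i|A_i'|\le cA_i^{2-q}U^q(1+X_i)^q+c\Sigma_i\quad\text{a.e. in }(0,T).
\]
\end{lemma}

\begin{proof}
Let
\[
h_j=\sup\left\{r_j^{-d}\int_\Om(u\otimes u-S):\na\vp\,dx:\vp\in\mT_j,\ \|\vp\|_{\mT_j}\le1\right\}.
\]
The supremum may be taken over a countable set, so that $h_j$ is a measurable function of time. Every $\vp\in\mT_j$ is a test field in Definition~\ref{def_weak}, and $\int_\Om f\cdot\vp\,dx=0$. It follows that
\[
|a_j(t_2)-a_j(t_1)|\le\int_{t_1}^{t_2}h_j\,dt,\qquad0\le t_1\le t_2\le T.
\]
We have the crude bounds
\[
a_j\le cr_j^{-d}\int_\Om|u|\,dx\quad\text{and}\quad h_j\le cr_j^{-d-1}\int_\Om\bigl(|u|^2+|S|\bigr)\,dx.
\]
Since $r_j^{-1}\le\La_{ij}r_i^{-1}$, Proposition~\ref{prop_whitney}\,\ref{w5} shows that the series in \eqref{def_A} converges uniformly and in $W^{1,1}(0,T)$, and that $|A_i'|\le\sum_j\La_{ij}^{-N}h_j$. By Lemma~\ref{lem_conv} and Lemma~\ref{lem_korn},
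\begin{align*}
r_i|A_i'|&\le c\sum_{j\in\NN}\La_{ij}^{1-N}\left(\bigl(\La_{ij}^NA_i\bigr)^{2-q}E_j^q+\fint_{2B_j}|S|\,dx\right)\\
&\le cA_i^{2-q}U^q(1+X_i)^q\sum_{j\in\NN}\La_{ij}^{1-N(q-1)+(2d+2)q}+c\Sigma_i.
\end{align*}
As $\frac32<q<2$ and $N=12d+12$, the exponent in the last sum is smaller than $-2d-1$. The claim follows from Proposition~\ref{prop_whitney}\,\ref{w5}.
\end{proof}

\begin{remark}\label{rem_range}
The lower bound for $p$ in \eqref{growth} comes from two requirements on $m$. The interpolation \eqref{interp} needs $m\le\frac{q\beta}{2-q}$, and the embedding \eqref{embedding} needs $m>1+\frac d2$. They are compatible exactly when $q>\frac{2d+2}{d+2}$. We do not know whether the theorems hold for smaller exponents.
\end{remark}

\section{Wall stress estimate}\label{sec_wall}

\subsection{Construction of the truncation}
Let $\Gamma=4c_0/\ep$, where $c_0$ is the constant in Lemma~\ref{lem_korn}. For $i\in\mI$, we define
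\[
\theta_i(t)=\min\left\{\left(\frac{A_i(t)}{\Gamma U}-1\right)_+,1\right\}.
\]
The truncated background flow is $\sum_{i\in\mI}(1-\theta_i)b_i$. At a given time we consider the slow and the fast balls,
\[
\mI_s=\{i\in\mI:A_i\le2\Gamma U\}\quad\text{and}\quad\mI_f=\{i\in\mI:A_i\ge\Gamma U\}.
\]
Then $\theta_i=1$ for $i\notin\mI_s$ and $\theta_i=0$ for $i\notin\mI_f$. By Lemma~\ref{lem_time}, the function $\theta_i$ is absolutely continuous. For almost every time, we have $|\theta_i'|\le|A_i'|/(\Gamma U)$, and $\theta_i'=0$ unless $i\in\mI_s\cap\mI_f$.

For $i\in\mI\cup\{0\}$, let $\mu_i(t)=\int_\Om u\cdot b_i\,dx$. Since $a_i\le4^NA_i$, Lemma~\ref{lem_pieces} implies that
\begin{equation}\label{mu_bound}
|\mu_i|\le cUr_i^dA_i\quad\text{and}\quad\left|\int_\Om u\cdot\pa_tb_i\,dx\right|\le\frac{cU^2}{\ell_0}r_i^dA_i,\qquad i\in\mI.
\end{equation}
The pairing of $u$ with the truncated background flow is
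\begin{equation}\label{def_Z}
Z(t)=\sum_{i\in\mI}(1-\theta_i(t))\mu_i(t).
\end{equation}
Only slow balls contribute to this sum. Thus \eqref{mu_bound}, Proposition~\ref{prop_whitney}\,\ref{w6} and \eqref{def_delta} give
\begin{equation}\label{Z_bound}
|Z(t)|\le CU^2\de|\pa\Om|\le C|\pa\Om|\frac{U^3}\ga\quad\text{for every }t\in[0,T].
\end{equation}

We will use Young's inequality in the form
\begin{equation}\label{young}
s|S|\le L\ep\left(S:Du+\Phi\left(\frac s\ep\right)\right),\qquad s\ge0.
\end{equation}
It holds for every $\ep>0$ and follows from \eqref{structure} by distinguishing the cases $s\le\ep|Du|$ and $s>\ep|Du|$. The next lemma bounds the convective terms on slow balls and the viscous terms on fast balls.

\begin{lemma}\label{lem_slowfast}
We have
\begin{equation}\label{slow}
\mathrm{Q}_s:=\sum_{i\in\mI_s}r_i^{d-1}A_i^{2-q}U^{1+q}(1+X_i)^q\le CU^3|\pa\Om|+\frac{CU^2}{\sigma(\ga)}\mD
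\end{equation}
and
\begin{equation}\label{fast}
\mathrm{Q}_f:=\sum_{i\in\mI_f}r_i^{d-1}U\Sigma_i\le cL\ep\mD.
\end{equation}
\end{lemma}

\begin{proof}
If $i\in\mI_s$, then $A_i\le CU\min\{1,X_i\}$ by Lemma~\ref{lem_korn}. Consequently,
\[
A_i^{2-q}U^{1+q}(1+X_i)^q\le CU^3\bigl(X_i^q+X_i^{2-q}\bigr),
\]
and \eqref{slow} follows from \eqref{sum_conv}.

If $i\in\mI_f$, then $\Gamma U\le c_0r_i\la_i$ by Lemma~\ref{lem_korn}. The choice of $\Gamma$ gives
\[
\frac{\la_i}4\ge\frac U{\ep r_i}\ge\frac U{\ep\de}=\ga.
\]
We apply \eqref{young} with $s=U/r_i$ and use $r_i\le\La_{ij}r_j$ to obtain
\begin{align*}
r_i^{d-1}U\Sigma_i&\le L\ep r_i^d\sum_{j\in\NN}\La_{ij}^{1-N}\left(\fint_{2B_j}S:Du\,dx+\Phi\left(\frac{\la_i}4\right)\right)\\
&\le cL\ep\sum_{j\in\NN}\La_{ij}^{d+1-N}\int_{2B_j}S:Du\,dx+cL\ep r_i^d\,\Phi\left(\frac{\la_i}4\right).
\end{align*}
Now we sum over $i\in\mI_f$. In the first term we use the symmetry of $\La_{ij}$, Proposition~\ref{prop_whitney}\,\ref{w5} and the bounded overlap of the balls $2B_j$. In the second term we use \eqref{sum_visc}. This proves \eqref{fast}.
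\end{proof}

\subsection{Proof of Theorem~\ref{thm_wall}}
We test the equation with $b_0+\sum_{i\in\mI}\theta_ib_i$, which is $b$ minus the truncated background flow. This will give the identity
\begin{equation}\label{identity}
\mP_t(b)=Z(t)-Z(0)+\int_0^t(\mathrm{I}+\mathrm{II}+\mathrm{III}+\mathrm{IV}+\mathrm{V})\,d\tau,
\end{equation}
where
\begin{gather*}
\mathrm{I}=-\sum_{i\in\mI}(1-\theta_i)\int_\Om u\cdot\pa_tb_i\,dx,\qquad
\mathrm{II}=-\sum_{i\in\mI}(1-\theta_i)\int_\Om u\otimes u:\na b_i\,dx,\\
\mathrm{III}=\int_\Om S:\na(b-b_0)\,dx,\qquad
\mathrm{IV}=-\sum_{i\in\mI}\theta_i\int_\Om S:\na b_i\,dx,\qquad
\mathrm{V}=\sum_{i\in\mI}\theta_i'\mu_i.
\end{gather*}
We first estimate these terms and then justify \eqref{identity}. In each case we bound the sum of the absolute values, so the estimates also show that the series converge absolutely in $L^1(0,T)$.

The terms $\mathrm{I}$ and $\mathrm{II}$ involve only slow balls. By \eqref{mu_bound}, Proposition~\ref{prop_whitney}\,\ref{w6} and $\de\le\ell_0$, we have
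\[
|\mathrm{I}|\le\frac{CU^3}{\ell_0}\sum_{i\in\mI}r_i^d\le CU^3|\pa\Om|.
\]
Lemma~\ref{lem_conv} with $j=i$, Lemma~\ref{lem_pieces} and Lemma~\ref{lem_korn} give $|\mathrm{II}|\le c\mathrm{Q}_s$.

For $\mathrm{III}$ we use Lemma~\ref{lem_pieces}, \eqref{young} with $s=U/\de=\ep\ga$, and \ref{ga}. This gives
\[
|\mathrm{III}|\le c\int_{\{\rho<2\de\}}\frac U\de|S|\,dx\le cL\ep\bigl(\mD+\de|\pa\Om|\Phi(\ga)\bigr)=cL\ep\mD+cL|\pa\Om|U\sigma(\ga).
\]
The term $\mathrm{IV}$ involves only fast balls, and $|\na b_i|\le cU/r_i$. Hence
\[
|\mathrm{IV}|\le c\sum_{i\in\mI_f}r_i^{d-1}U\fint_{2B_i}|S|\,dx\le c\mathrm{Q}_f.
\]

The balls that contribute to $\mathrm{V}$ are both slow and fast. For these we have $|\mu_i|\le c\Gamma U^2r_i^d$ by \eqref{mu_bound}, and the factor $\Gamma$ cancels against the one in the bound for $\theta_i'$. Therefore Lemma~\ref{lem_time} gives
\[
|\mathrm{V}|\le c\sum_{i\in\mI_s\cap\mI_f}Ur_i^d|A_i'|\le c\mathrm{Q}_s+c\mathrm{Q}_f.
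\]
Collecting these estimates and applying Lemma~\ref{lem_slowfast}, we arrive at
\begin{equation}\label{total}
|\mathrm{I}|+\dots+|\mathrm{V}|\le\left(c_1L\ep+\frac{C_1U^2}{\sigma(\ga)}\right)\mD+C_1|\pa\Om|\bigl(U^3+U\sigma(\ga)\bigr),
\end{equation}
where $c_1\ge1$ does not depend on $\ep$.

Next we prove \eqref{identity}. The parabolic Sobolev inequality gives $u\in L^{q(d+2)/d}(\Om\times(0,T))$. Since $q>\frac{2d+2}{d+2}$, this exponent is larger than $\frac q{q-1}$, and so $|u||\na u|$ is integrable in $\Om\times(0,T)$. As $\dv u=0$ in $\Om$ and $u\cdot n=0$ on $\pa\Om$, we have
\[
\int_\Om u\otimes u:\na\vp\,dx=-\int_\Om(\na u)u\cdot\vp\,dx
\]
for almost every time and every $\vp\in C^\infty(\overline\Om,\RR^d)$. By Lemma~\ref{lem_pieces}, the function $\sum_{i\in\mI}(|b_i|+|\pa_tb_i|)$ is bounded. With the notation
\[
\mathcal{N}(\vp)=\int_\Om\bigl(u\cdot\pa_t\vp+u\otimes u:\na\vp+f\cdot\vp\bigr)\,dx,
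\]
dominated convergence thus yields
\begin{equation}\label{series}
\mathcal{N}(b)=\mathcal{N}(b_0)+\sum_{i\in\mI}\mathcal{N}(b_i)\quad\text{and}\quad\int_\Om u\cdot b\,dx=\mu_0+\sum_{i\in\mI}\mu_i.
\end{equation}
The first series converges absolutely in $L^1(0,T)$ and the second one converges absolutely at every time.

The fields $b_i$, $i\in\mI\cup\{0\}$, are admissible and vanish on $\pa\Om$. By Definition~\ref{def_weak}, the functions $\mu_i$ are absolutely continuous with $\mu_i'=\mathcal{N}(b_i)-\int_\Om S:\na b_i\,dx$. We set $\theta_0=1$, apply the product rule to each $\theta_i\mu_i$ and sum over $i$. By \eqref{def_Z} and \eqref{series}, we obtain
\[
\left[\int_\Om u\cdot b\,dx-Z\right]_0^t=\sum_{i\in\mI\cup\{0\}}\bigl[\theta_i\mu_i\bigr]_0^t=\int_0^t\sum_{i\in\mI\cup\{0\}}\left(\theta_i\mathcal{N}(b_i)-\theta_i\int_\Om S:\na b_i\,dx+\theta_i'\mu_i\right)d\tau.
\]
Here all series converge absolutely, by \eqref{series} and the estimates for $\mathrm{IV}$ and $\mathrm{V}$. We subtract the time integral of $\mathcal{N}(b)-\int_\Om S:\na b\,dx$ from both sides. Using \eqref{series} and $\int_\Om f\cdot b_i\,dx=0$ for $i\in\mI$, we get \eqref{identity}.

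Finally, we choose $\ep=\kappa/(2c_1L)$. This determines $\ell=\ep\ell_0$, and the constants $C$ and $C_1$ now depend only on $d$, $p$, $L$ and $\kappa$. Let $K\ge1$ be larger than $2C_1/\kappa$ and than twice the constant in \eqref{Z_bound}. If $\sigma(\ga)\ge KU^2$, then the right-hand side of \eqref{total} is at most $\kappa\mD+K|\pa\Om|U\sigma(\ga)$. The theorem follows from \eqref{identity} and \eqref{Z_bound}. \qed

\section{Dissipation, friction and the inviscid limit}
The flow curve is continuous, and it is unbounded by \eqref{growth}. Hence there is a smallest number $\ga$ satisfying \eqref{cond_gamma}, and for this number
\begin{equation}\label{best_gamma}
\sigma(\ga)=\max\Bigl\{KU^2,\sigma\bigl(\max\{\ga_0,U/\ell\}\bigr)\Bigr\}.
\end{equation}
We always apply Theorem~\ref{thm_wall} with this choice of $\ga$.

\subsection{Proof of Theorem~\ref{thm_diss}}
We use Theorem~\ref{thm_wall} with $b=w$ and $\kappa=\frac12$ in the energy inequality \eqref{energy}. After absorbing the dissipation, we have
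\[
\|u(t)\|_2^2+\int_0^t\mD\,d\tau\le\|u(0)\|_2^2+2K|\pa\Om|\left(U\sigma(\ga)t+\frac{U^3}\ga\right)
\]
for every $t>0$. The claim follows by dividing by $t$, letting $t\to\infty$ and using \eqref{best_gamma}. \qed

\subsection{Proof of Theorem~\ref{thm_pipe}}
The energy inequality reads
\[
\frac12\|u(t)\|_2^2+\int_0^t\mD\,d\tau\le\frac12\|u(0)\|_2^2+G\int_0^t\int_\Om u\cdot e_1\,dx\,d\tau.
\]
In particular, $U\ge0$. We may assume that $U$ is finite. Let $U_1>U$. By the definition of $U$, there are times $t_k\to\infty$ such that
\begin{equation}\label{pipe_energy}
\frac12\|u(t_k)\|_2^2+\int_0^{t_k}\mD\,d\tau\le\frac12\|u(0)\|_2^2+G|\Om|U_1t_k.
\end{equation}
The constant field $b=U_1e_1$ is admissible and
\[
\mP_{t_k}(b)=U_1\int_\Om\bigl(u(t_k)-u(0)\bigr)\cdot e_1\,dx-G|\Om|U_1t_k.
\]
By \eqref{pipe_energy}, the first term on the right-hand side is $O(t_k^{1/2})$. We apply Theorem~\ref{thm_wall} with $\kappa=\frac12$ and with $U_1$ in place of $U$, divide by $t_k$ and let $k\to\infty$. Using \eqref{pipe_energy} once more, we obtain
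\[
G|\Om|U_1\le\frac12G|\Om|U_1+K|\pa\Om|U_1\sigma(\ga).
\]
Thus $G|\Om|/|\pa\Om|\le2K\sigma(\ga)$, where $\sigma(\ga)$ is given by \eqref{best_gamma} with $U_1$ in place of $U$. The length $\ell$ does not depend on $U_1$, because $w=0$ and $b/U_1=e_1$. Since $\sigma$ is continuous, the claim follows by letting $U_1\to U$. \qed

\subsection{Proof of Theorem~\ref{thm_inviscid}}
We write $u=u_\nu$, $S=S_\nu$ and $Y(t)=\|u(t)-\bar u(t)\|_2^2$. The symbol $o(1)$ stands for quantities that tend to zero as $\nu\to0$, uniformly in $t\in[0,T]$. Both $u$ and $\bar u$ are solenoidal and tangent to the boundary. Therefore the Euler equations imply that $\|\bar u(t)\|_2$ is constant and that
\[
\int_\Om\bigl(u\cdot\pa_t\bar u+u\otimes u:\na\bar u\bigr)\,dx=\int_\Om u\cdot(\na\bar u)(u-\bar u)\,dx=\int_\Om(u-\bar u)\otimes(u-\bar u):D\bar u\,dx.
\]
We expand $Y(t)$ and use \eqref{energy} and the definition of $\mP_t(\bar u)$ to get
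\[
\frac12Y(t)+\int_0^t\mD_\nu\,d\tau\le\frac12Y(0)-\mP_t(\bar u)+\int_0^t\int_\Om S:\na\bar u\,dx\,d\tau+\int_0^t\|D\bar u\|_\infty Y\,d\tau.
\]
By \eqref{young} with $\ep=1/(4L)$, applied to the flow curve $\nu\sigma$, we have
\[
|S:\na\bar u|\le\frac14S:Du+\frac\nu4\Phi\bigl(4L\|\na\bar u\|_\infty\bigr).
\]
It follows that
\begin{equation}\label{relative}
Y(t)+\frac32\int_0^t\mD_\nu\,d\tau\le2|\mP_t(\bar u)|+2\int_0^t\|D\bar u\|_\infty Y\,d\tau+o(1).
\end{equation}

We claim that, for every fixed $s>0$,
\begin{equation}\label{wall_s}
|\mP_t(\bar u)|\le\frac1{4s}\int_0^t\mD_\nu\,d\tau+K^2s^2U^3|\pa\Om|T+o(1),
\end{equation}
where $K$ is the constant of Theorem~\ref{thm_wall} for $\kappa=\frac14$. If $U=0$, then $\mP_t(\bar u)=0$ by Definition~\ref{def_weak}. If $U>0$, we apply Theorem~\ref{thm_wall} to $b=s\bar u$, with $sU$ in place of $U$. The numbers $p$, $\ga_0$ and $\ell$ do not depend on $\nu$. Hence \eqref{best_gamma} shows that $\nu\sigma(\ga)=Ks^2U^2$ for small $\nu$, and consequently $\ga\to\infty$ as $\nu\to0$. Since $\mP_t$ is linear, division by $s$ gives \eqref{wall_s}.

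Inserting \eqref{wall_s} with $s=1$ in \eqref{relative}, we obtain
\[
Y(t)+\int_0^t\mD_\nu\,d\tau\le2K^2U^3|\pa\Om|T+o(1)+2\int_0^t\|D\bar u\|_\infty Y\,d\tau,
\]
and the first assertion follows from Gronwall's inequality. If $\int_0^T\mD_\nu\,dt\to0$, then the same argument with an arbitrary $s>0$ gives
\[
\limsup_{\nu\to0}\sup_{0\le t\le T}Y(t)\le2K^2s^2U^3|\pa\Om|T\exp\left(2\int_0^T\|D\bar u\|_\infty\,dt\right),
\]
and we let $s\to0$. Conversely, if $Y(T)\to0$, then \eqref{energy} implies
\[
\limsup_{\nu\to0}\int_0^T\mD_\nu\,dt\le\frac12\|\bar u(0)\|_2^2-\frac12\|\bar u(T)\|_2^2=0.
\]
This proves the second assertion. \qed

\end{document}
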